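\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}_{1,\infty}}

\begin{document}

\begin{frontmatter}

\title{A resolvent proof of the generalised heat kernel formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalised heat kernel formula of F.~Sukochev
and D.~Zanin, which answers a question of M.~Benameur and T.~Fack. The
linearity of the heat kernel functional and the formula for a product $AB$
both come from one elementary resolvent inequality. The proof works in every
semifinite von Neumann algebra and needs no smoothness of the test function.
The same argument gives the corresponding formula for $\zeta$-functions.
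\end{abstract}

\end{frontmatter}

\section{Introduction}

In noncommutative geometry, Dixmier traces are usually computed from the
asymptotics of heat kernels and $\zeta$-functions \cite{Connes}. Let $\cN$ be
a von Neumann algebra with a faithful normal semifinite trace $\tau$, let $A$
be a positive operator in the Dixmier ideal $\cM$ and let $B\in\cN$. Given a
test function $f$, one studies $\frac1t\tau(f(tA)B)$ as $t\to\infty$. This
function may be unbounded, so it is averaged by the Ces\`aro operator $M$
before a generalised limit $\omega$ is applied:
\begin{equation}\label{xi def}
\xi_{\omega,B,f}(A):=(\omega\circ M)\Big(t\mapsto\frac1t\tau(f(tA)B)\Big).
\end{equation}
Fix $q>0$. The heat kernel functional $\xi_\omega$ is the special case $B=1$,
$f(u)=\exp(-u^{-q})$.

In \cite{CPS}, the heat kernel with a weight $B$ was related to the Dixmier
trace $\tau_\omega(AB)$ under several invariance conditions on $\omega$, among
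them $\omega=\omega\circ M$. For $B=1$, these conditions were weakened in
\cite{CRSS,SSZ}. In \cite{BF}, general test functions were treated for $A$ in
the smaller ideal $\cL_{1,\infty}$, and it was asked whether the
$M$-invariance of $\omega$ can be dropped.

In \cite[Theorem 49]{SZ}, Sukochev and Zanin answered this question by proving
that
\begin{equation}\label{main formula}
\xi_{\omega,B,f}(A)=\frac1{\Gamma(1+1/q)}
\Big(\int_0^\infty f(u)\frac{du}{u^2}\Big)\,\xi_\omega(AB),
\qquad A\in\cM,\ B\in\cN,
\end{equation}
for every dilation invariant generalised limit $\omega$ and every bounded
$f\in C^2[0,\infty)$ with $f(0)=f'(0)=0$. We refer to \cite{LSZ} for an
account of the subject and to \cite{GS} for extensions to other Lorentz
ideals.

The proof in \cite{SZ} has several stages. The linearity of $\xi_\omega$ is
derived from a Karamata theorem for generalised limits, majorisation and
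disjoint copies of operators. The function $f$ is handled by cutting the
spectrum into three ranges and passing to Riemann sums. The weight $B$ is
handled by two opposite Jensen-type trace inequalities, an approximation by
invertible operators, and the description of fully symmetric functionals in
\cite{KSS}.

We replace these stages by two estimates for the function $r(u)=u/(1+u)$. The
first (Lemma \ref{key}) says that
\begin{equation}\label{intro key}
0\le\tau(S\,r(tA))-\tau(S\,r(tS))\le\frac1t\tau(r(tA)^2),
\qquad 0\le S\le A.
\end{equation}
The right hand side is negligible in the limit. So the nonlinear expression
$\tau(S\,r(tS))$ may be replaced by $\tau(S\,r(tA))$, which is linear in $S$.
Taking $A=S_1+S_2$ gives additivity, and taking $S=A^{1/2}BA^{1/2}$ gives the
formula for a product. The second estimate (Lemma \ref{scalar}) is a scalar
one. It reduces every $f$ to $r$ with the same negligible error.

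The result is Theorem \ref{main}. It contains \eqref{main formula}, together
with the linearity and boundedness statements \cite[Theorems 22 and 40]{SZ},
for every Borel function $f$ with $|f(u)|\le{\rm const}\cdot\min\{u^2,1\}$.
Apart from basic properties of $\tau$ and of singular values, the only
operator inequality used is that inversion reverses order. Corollary
\ref{dixmier} and Section \ref{zeta} are supplements. They recover the
formulae involving $\tau_\omega$ and the $\zeta$-function results
\cite[Theorems 8 and 12]{SZ}.

Several ideas here are borrowed. Comparing \eqref{xi def} with the trace of a
convex function of $A$ is the plan of \cite{SZ}, where that function is
$(A-1/t)_+$. Symmetrised products and majorisation by $c/(1+s)$ are used in
\cite{CPS,SZ}. Absorbing a dilation into $\omega$ goes back to Dixmier
\cite{Dixmier}. The cut-off $(1+tA)^{-1}$ appears in the definition of
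modulated operators in \cite{KLPS}, and the left inequality in
\eqref{intro key} is a special case of Jensen's trace inequality \cite{BK}.
We have not met the two-sided estimate \eqref{intro key}, or this use of it,
in the literature.

\section{Definitions and notations}

Let $\mu(A)=\mu(\cdot,A)$ be the generalised singular value function of
$A\in\cN$. We put $\cL_p=\{A\in\cN:\tau(|A|^p)<\infty\}$ and
$\cL_\infty=\cN$. The following facts are standard (see \cite{FK}).
\begin{itemize}
\item $\mu(X^*X)=\mu(XX^*)$ for every $X\in\cN$.
\item $\tau(k(A))=\int_0^\infty k(\mu(s,A))\,ds$ if $A\ge0$ and $k$ is
continuous and increasing with $k(0)=0$.
\item If $X\in\cL_p$, $Y\in\cL_{p'}$ and $1/p+1/p'=1$, then
$|\tau(XY)|\le\|X\|_p\|Y\|_{p'}$ and $\tau(XY)=\tau(YX)$. If, in addition,
$X,Y\ge0$, then $\tau(XY)\ge0$.
\end{itemize}

The ideal $\cM$ consists of all $A\in\cN$ such that
$$\|A\|_{1,\infty}:=\sup_{t>0}\frac1{\log(1+t)}\int_0^t\mu(s,A)\,ds<\infty.$$
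It contains the ideal $\cL_{1,\infty}=\{A\in\cN:\sup_{s>0}s\mu(s,A)<\infty\}$.
Both ideals are spanned by their positive cones. A functional defined on the
cone $\cM^+$, such as \eqref{xi def}, is extended to $\cM$ by applying it to
the four terms of the Jordan decomposition
$A=(\Re A)_+-(\Re A)_-+i(\Im A)_+-i(\Im A)_-$. If the functional is additive
and positively homogeneous on $\cM^+$, then this extension is linear.

We write $S\prec\prec A$ if $\int_0^t\mu(s,S)\,ds\le\int_0^t\mu(s,A)\,ds$ for
all $t>0$. A linear functional $\varphi$ on $\cM$ is \emph{fully symmetric} if
$\varphi(S)\le\varphi(A)$ for all $S,A\in\cM^+$ with $S\prec\prec A$.

A \emph{generalised limit} is a state on $L_\infty(0,\infty)$ which annihilates
the functions tending to $0$ at $\infty$. It depends only on the values of a
function for large $t$, so we also apply it to functions which are merely
bounded near $\infty$. Throughout, $\omega$ is a \emph{dilation invariant}
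generalised limit: $\omega(t\mapsto x(at))=\omega(x)$ for all $a>0$. The
Ces\`aro operator and the Dixmier trace are given by
$$(Mx)(t)=\frac1{\log t}\int_1^tx(s)\frac{ds}s,\qquad
\tau_\omega(A)=\omega\Big(\frac1{\log(1+t)}\int_0^t\mu(s,A)\,ds\Big),
\quad A\in\cM^+.$$

For a measurable function $x$ with $x(t)=O(\log t)$ as $t\to\infty$, set
$$L(x):=\omega\Big(t\mapsto\frac{x(t)}{\log t}\Big).$$
The functional $L$ is linear and positive, and it vanishes on bounded
functions. It is dilation invariant, because $\omega$ is and because
$\log(at)/\log t\to1$.

\section{A preliminary result}

We need one classical fact, the Hardy--Littlewood--P\'olya inequality. Its
proof is included to keep the paper self-contained.

\begin{lem}\label{hlp}
Let $k:[0,\infty)\to[0,\infty)$ be convex with $k(0)=0$. If $S,A\in\cM^+$,
$S\prec\prec A$ and $c=\|A\|_{1,\infty}$, then
$$\tau(k(S))\le\tau(k(A))\le\int_0^\infty k\Big(\frac c{1+s}\Big)ds.$$
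\end{lem}
\begin{proof}
Write $k(v)=\int_{[0,\infty)}(v-u)_+\,d\nu(u)$ with a positive measure $\nu$.
For a bounded decreasing function $x\ge0$, we have
$$\int_0^\infty(x(s)-u)_+\,ds=\sup_{a\ge0}\int_0^a(x(s)-u)\,ds.$$
Hence $\int_0^\infty k(x(s))\,ds$ is monotone with respect to $\prec\prec$.
Finally, $\mu(S)\prec\prec\mu(A)\prec\prec c/(1+s)$.
\end{proof}

In particular,
\begin{equation}\label{lp}
\tau(A^{1+\varepsilon})\le c^{1+\varepsilon}/\varepsilon,\qquad\varepsilon>0.
\end{equation}
Thus $\cM\subset\cL_p$ for all $p>1$, and the product of two elements of $\cM$
belongs to $\cL_1$.

\section{The resolvent functional}

In this section we construct a linear functional $\varphi$, which will turn
out to be $\xi_\omega/\Gamma(1+1/q)$. Let
$$r(u)=\frac u{1+u}=1-\frac1{1+u},\qquad u\ge0.$$
We have $0\le r(u)\le\min\{u,1\}$ and
\begin{equation}\label{identity}
v\,(1-r(tv))=\frac1t\,r(tv),\qquad v\ge0,\ t>0.
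\end{equation}
For $A\in\cM^+$ and $t>0$, the operator $r(tA)$ belongs to $\cM^+$, and we set
$$h_A(t):=\tau(A\,r(tA)),\qquad\delta_A(t):=\frac1t\tau(r(tA)^2).$$

\begin{lem}\label{growth}
For every $A\in\cM^+$, the functions $h_A$ and $\delta_A$ are $O(\log t)$, and
$L(\delta_A)=0$.
\end{lem}
\begin{proof}
By \eqref{identity}, $v\,r(tv)=v-r(tv)/t$, which is convex in $v$. Lemma
\ref{hlp} gives
$$h_A(t)\le\int_0^\infty\frac{c^2t\,ds}{(1+s)(1+s+ct)}=c\log(1+ct),
\qquad c=\|A\|_{1,\infty}.$$
Next,
$$r(u)^2\le\frac{2u^2}{(1+u)(1+2u)}=2u\,(r(2u)-r(u)),$$
so that $0\le\delta_A(t)\le2(h_A(2t)-h_A(t))$. The dilation invariance of $L$
yields $L(\delta_A)=0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{key}
If $0\le S\le A\in\cM^+$, then
$$h_S(t)\le\tau(S\,r(tA))\le h_S(t)+\delta_A(t),\qquad t>0.$$
\end{lem}
\begin{proof}
Since $(1+tA)^{-1}\le(1+tS)^{-1}$, we have $r(tS)\le r(tA)\le1$. This gives
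the first inequality. By \eqref{identity}, $S=S\,r(tS)+\frac1tr(tS)$, and both
summands are positive. Therefore
\begin{align*}
\tau(S\,r(tA))&=\tau\big(S\,r(tS)\,r(tA)\big)+\frac1t\tau\big(r(tS)\,r(tA)\big)\\
&\le\tau(S\,r(tS))+\frac1t\tau(r(tA)^2).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{linear}
The functional $\varphi(A):=L(h_A)$, $A\in\cM^+$, extends to a fully symmetric
linear functional on $\cM$. Moreover,
\begin{equation}\label{product}
\varphi(AB)=L\big(t\mapsto\tau(A\,r(tA)B)\big),\qquad A\in\cM^+,\ B\in\cN.
\end{equation}
\end{prop}
\begin{proof}
By Lemmas \ref{growth} and \ref{key},
\begin{equation}\label{freeze}
\varphi(S)=L\big(t\mapsto\tau(S\,r(tA))\big)
\quad\text{whenever}\quad0\le S\le A\in\cM^+.
\end{equation}
Take $A=S_1+S_2$ with $S_1,S_2\in\cM^+$, and add the equalities \eqref{freeze}
for $S_1$ and $S_2$. We get $\varphi(S_1)+\varphi(S_2)=\varphi(A)$. Since
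$h_{aA}(t)=ah_A(at)$ for $a>0$, the functional $\varphi$ is also positively
homogeneous. Its extension is thus linear, and it is fully symmetric by Lemma
\ref{hlp}.

On $\cM^+$, the value $\varphi(A)$ depends only on $\mu(A)$. Hence $\varphi$ is
invariant under unitary conjugation. As the unitaries span $\cN$, it follows
that $\varphi(XY)=\varphi(YX)$ for all $X\in\cM$ and $Y\in\cN$.

Both sides of \eqref{product} are linear in $B$, so we may assume that
$0\le B\le1$. Put $S=A^{1/2}BA^{1/2}$. Then $0\le S\le A$ and
$\mu(S)=\mu(B^{1/2}AB^{1/2})$. By \eqref{freeze},
$$\varphi(AB)=\varphi(B^{1/2}AB^{1/2})=\varphi(S)
=L\big(t\mapsto\tau(A^{1/2}B\cdot A^{1/2}r(tA))\big).$$
The last trace equals $\tau(A\,r(tA)B)$, because
$0\le A^{1/2}r(tA)\le tA^{3/2}\in\cL_1$.
\end{proof}

\section{Reduction theorem for generalised heat kernel formulae}

Let $f:[0,\infty)\to\mathbb{C}$ be a Borel function such that, for some
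constant $C$,
\begin{equation}\label{f condition}
|f(u)|\le C\,r(u)^2,\qquad u\ge0.
\end{equation}
Equivalently, $|f(u)|\le{\rm const}\cdot\min\{u^2,1\}$. By Taylor's formula,
this holds for every bounded $f\in C^2[0,\infty)$ with $f(0)=f'(0)=0$. It also
holds for $f(u)=\exp(-u^{-q})$. Set
$$I(f):=\int_0^\infty f(u)\frac{du}{u^2},\qquad
g_t(v):=\int_1^tf(sv)\frac{ds}{s^2}.$$

\begin{lem}\label{scalar}
For all $v\ge0$ and $t>0$, we have
$$|g_t(v)-I(f)\,v\,r(tv)|\le C\Big(\frac2t\,r(tv)^2+v\,r(v)\Big).$$
\end{lem}
\begin{proof}
Let $F(y)=\int_0^yf(u)u^{-2}du$. Since $r(u)^2u^{-2}=r'(u)$, condition
\eqref{f condition} gives $|F|\le Cr$ and $|I(f)-F|\le C(1-r)$. Hence
$$|F-I(f)r|=|(1-r)F-r(I(f)-F)|\le2Cr(1-r).$$
Evaluate this at $tv$, multiply by $v$ and use \eqref{identity} to obtain
$$|vF(tv)-I(f)\,v\,r(tv)|\le\frac{2C}t\,r(tv)^2.$$
It remains to note that $g_t(v)=vF(tv)-vF(v)$ and $|vF(v)|\le Cv\,r(v)$.
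\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $f$ satisfy \eqref{f condition} and let $B\in\cN$. For every $A\in\cM^+$,
the function $M(t\mapsto\frac1t\tau(f(tA)B))$ is bounded. For every dilation
invariant generalised limit $\omega$, the functional $\xi_\omega$ is linear
and fully symmetric on $\cM$, and
$$\xi_{\omega,B,f}(A)=\frac1{\Gamma(1+1/q)}
\Big(\int_0^\infty f(u)\frac{du}{u^2}\Big)\,\xi_\omega(AB),\qquad A\in\cM.$$
\end{thm}
\begin{proof}
Let $A\in\cM^+$ and let $e^A$ be its spectral measure. Apply Fubini's theorem
to the bounded function $f(sv)/(sv)^2$ and the finite complex measure
$\tau(A^2e^A(dv)B)$ on $(0,\infty)$. This gives
\begin{equation}\label{fubini}
M\Big(s\mapsto\frac1s\tau(f(sA)B)\Big)(t)=\frac{\tau(g_t(A)B)}{\log t}.
\end{equation}
By Lemma \ref{scalar} and the inequality $|\tau(XB)|\le\|B\|\tau(|X|)$,
\begin{equation}\label{error}
\big|\tau(g_t(A)B)-I(f)\,\tau(A\,r(tA)B)\big|
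\le C\|B\|\big(2\delta_A(t)+h_A(1)\big).
\end{equation}
By Lemma \ref{growth}, the function \eqref{fubini} is therefore bounded for
$t\ge2$. It is bounded for $t\le2$ because $|g_t(v)|\le Cv^2|t-1|$.

By Lemma \ref{growth} again, $L$ annihilates the right hand side of
\eqref{error}. So \eqref{fubini} and \eqref{product} yield
\begin{equation}\label{xi is phi}
\xi_{\omega,B,f}(A)=I(f)\,\varphi(AB).
\end{equation}
The right hand side is linear in $A$, so \eqref{xi is phi} holds for all
$A\in\cM$. For $B=1$ and $f(u)=\exp(-u^{-q})$, it reads
$\xi_\omega=\Gamma(1+1/q)\varphi$, since $I(f)=\int_0^\infty e^{-s^q}ds$. The
assertions now follow from \eqref{xi is phi} and Proposition \ref{linear}.
\end{proof}

In general, $\varphi\ne\tau_\omega$ \cite[Theorem 37]{SZ}. The two functionals
do agree in the following cases, the second of which contains
\cite[Theorem 33]{SSZ} and \cite[Corollary 51]{SZ}.

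\begin{cor}\label{dixmier}
Let $f$ satisfy \eqref{f condition}, let $A\in\cM$ and let $B\in\cN$. If
$A\in\cL_{1,\infty}$, or if $\omega=\omega\circ M$, then
$\xi_{\omega,B,f}(A)=I(f)\,\tau_\omega(AB)$.
\end{cor}
\begin{proof}
By \eqref{xi is phi} and linearity, it suffices to prove that
$\varphi(A)=\tau_\omega(A)$ for positive $A$ in either case. Let
$K(t)=\int_0^t\mu(s,A)\,ds$, so that $\tau_\omega(A)=L(K)$. From
$v-1/t\le v\,r(tv)\le\min\{v,tv^2\}$ we get
$$K(t)-1\le h_A(t)\le K(T)+t\int_T^\infty\mu(s,A)^2ds,\qquad t,T>0.$$
If $A\in\cL_{1,\infty}$, the choice $T=t$ shows that $h_A-K$ is bounded, and
we are done.

Now let $\omega=\omega\circ M$. Put $c=\|A\|_{1,\infty}$ and
$y(t)=K(t)/\log(1+t)$, so that $0\le y\le c$. Take $T=t^a$ with $a>1$. Since
$\mu(s,A)\le c\log(1+s)/s$, the last term above tends to $0$, and therefore
$\omega(y)\le\varphi(A)\le a\,\omega(t\mapsto y(t^a))$. For $t>1$,
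$$M(s\mapsto y(s^a))(t)=(My)(t^a)\le(My)(t)+c(1-1/a).$$
Thus $\omega(y)\le\varphi(A)\le a\,\omega(y)+c(a-1)$. Letting $a\downarrow1$,
we obtain $\varphi(A)=\omega(y)=\tau_\omega(A)$.
\end{proof}

\section{$\zeta$-function formulae}\label{zeta}

The argument of Proposition \ref{linear} also works with $A^{1/t}$ in place of
$r(tA)$. For an arbitrary generalised limit $\gamma$, set
$$\zeta_\gamma(A):=\gamma\Big(t\mapsto\frac1t\tau(A^{1+1/t})\Big),
\qquad A\in\cM^+.$$
This is finite by \eqref{lp}. We use the L\"owner--Heinz inequality: if
$0\le S\le A$ and $0<\varepsilon\le1$, then $S^\varepsilon\le A^\varepsilon$
(see \cite{Pedersen}).

\begin{thm}
The functional $\zeta_\gamma$ is linear and fully symmetric on $\cM$, and
$$\gamma\Big(t\mapsto\frac1t\tau(A^{1+1/t}B)\Big)=\zeta_\gamma(AB),
\qquad A\in\cM^+,\ B\in\cN.$$
\end{thm}
\begin{proof}
Let $0\le S\le A\in\cM^+$ and $\varepsilon=1/t\le1$. The inequalities of
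L\"owner--Heinz, H\"older and Young, together with \eqref{lp}, give
$$\tau(S^{1+\varepsilon})\le\tau(SA^\varepsilon)
\le\frac{\tau(S^{1+\varepsilon})+\varepsilon\tau(A^{1+\varepsilon})}{1+\varepsilon}
\le\tau(S^{1+\varepsilon})+\|A\|_{1,\infty}^{1+\varepsilon}.$$
Hence $\zeta_\gamma(S)=\gamma(t\mapsto\frac1t\tau(SA^{1/t}))$. Like
\eqref{freeze}, this implies additivity. Positive homogeneity holds because
$a^{1/t}\to1$ for $a>0$, and full symmetry follows from Lemma \ref{hlp}. For
$0\le B\le1$, we obtain as in Proposition \ref{linear} that
$$\zeta_\gamma(AB)=\zeta_\gamma(A^{1/2}BA^{1/2})
=\gamma\Big(t\mapsto\frac1t\tau(A^{1/2}B\cdot A^{1/2+1/t})\Big).$$
The last trace equals $\tau(A^{1+1/t}B)$, since $A^{1/2}B\in\cL_p$ and
$A^{1/2+1/t}\in\cL_{p'}$ for $p=2+2/t$. The case of general $B$ follows by
linearity.
\end{proof}

\end{document}
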